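\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Bignorm}[1]{\Bigl\|#1\Bigr\|}

\begin{document}
\title[Uniform discretization without doubling]{Uniform discretization of continuous frames without doubling}
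\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42C40}
\keywords{continuous frame, discretization, Kadison--Singer problem, independent set, sphere packing}

\begin{abstract}
Let $(X,d,\mu)$ be a separable metric measure space whose balls of radius $r$ have measure at most $w$. We prove that every continuous Parseval frame $\Psi\colon X\to H$ with $\norm{\Psi}^2\le D$ has an $r$-separated sample whose frame operator, multiplied by $w$, is within $30\sqrt{Dw}$ of the identity. No doubling or Ahlfors regularity is assumed. Both the condition on the balls and the order of the error are sharp. For $\sigma$-finite non-atomic $\mu$, it follows that all bounded continuous tight frames have uniformly discrete nearly tight samples if and only if $\sup_x\mu(B_r(x))\to0$ as $r\to0$.

In $\R^n$ we obtain the same order of error at every packing density below the optimal sphere packing density. We give applications to Gabor systems, wavelets, exponentials and reproducing kernels.
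\end{abstract}

\maketitle

\section{Introduction}

Continuous frames provide a common language for coherent states, the short-time Fourier transform and the wavelet transform. Let $H$ be a separable Hilbert space and $(X,\mu)$ a measure space. A measurable map $\Psi\colon X\to H$ is a \emph{continuous frame} with bounds $0<A\le B$ if
\[
A\norm{f}^2\le\int_X|\ip{f}{\Psi(x)}|^2\,d\mu(x)\le B\norm{f}^2\qquad\text{for all }f\in H.
\]
It is \emph{tight} if $A=B$ and \emph{Parseval} if $A=B=1$. If only the upper inequality is required, $\Psi$ is a \emph{Bessel family}. We call $\Psi$ \emph{bounded} if $\norm{\Psi(\cdot)}$ is essentially bounded. Writing $T_gf=\ip{f}{g}g$, the frame operator is the weak integral $S_\Psi=\int_XT_{\Psi(x)}\,d\mu(x)$. Discrete frames correspond to counting measure.

Ali, Antoine and Gazeau \cite{AAG00} asked when a continuous frame can be sampled to give a discrete one. After the work of Fornasier and Rauhut \cite{FR05} on localized frames and of Nitzan, Olevskii and Ulanovskii \cite{NOU16} on exponentials, the problem was solved by Freeman and Speegle \cite{FS19}. Their proof uses the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS15}. Bownik \cite{Bo24} showed that the ratio of the frame bounds can be nearly preserved.

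A subset of a metric space is \emph{$r$-separated} if distinct points of it are at distance at least $r$, and \emph{uniformly discrete} if this holds for some $r>0$. Bownik and Yu \cite{BY26} proved that a bounded continuous frame has a uniformly discrete sample with nearly the same ratio of frame bounds, provided that the non-atomic measure $\mu$ is infinite and, at small scales, doubling and upper Ahlfors regular. Tarif \cite{Ta26} extended this to certain Hilbert $C^*$-modules under the same assumptions on $X$. If $\norm{\Psi}^2\le D$, the construction in \cite{BY26} reaches accuracy $\epsilon$ at a scale where balls have measure at most $\epsilon^2/(C_1BD)$. Here $C_1$ is of order $2^{4c^5}$ and $c$ is the doubling constant. This leaves three questions.
\begin{enumerate}[(i)]\setlength\itemsep{0.3em}
\item Constants: Must the relation between accuracy and separation depend on the geometry of $X$?
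\item Hypotheses: On exactly which spaces is uniform discretization possible?
\item Density: How tightly can the sampling points be packed in Euclidean space?
\end{enumerate}

Our main theorem answers the first question. It uses nothing about $X$ except the measure of the open balls of one radius.

\begin{theorem}\label{main}
Let $(X,d)$ be a separable metric space with a Borel measure $\mu$, and let $r,w>0$ satisfy
\begin{equation}\label{balls}
\mu(B_r(x))\le w\qquad\text{for all }x\in X.
\end{equation}
Let $\Psi\colon X\to H$ be a Bessel family with bound $B$ such that $\norm{\Psi(x)}^2\le D$ almost everywhere. Then there is an $r$-separated set $\Lambda\subseteq X$ with
\begin{equation}\label{mainest}
\Bignorm{S_\Psi-w\sum_{\lambda\in\Lambda}T_{\Psi(\lambda)}}\le30\sqrt{BDw}.
\end{equation}
In particular, if $\Psi$ has a lower frame bound $A>\epsilon:=30\sqrt{BDw}$, then $\{\Psi(\lambda)\}_{\lambda\in\Lambda}$ is a frame with bounds $(A-\epsilon)/w$ and $(B+\epsilon)/w$.
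\end{theorem}

The theorem is sharp in two respects (Proposition \ref{sharp}). It fails, with any constant in place of $30$, if \eqref{balls} is weakened to $\mu(B_r(x))\le(1+\eta)w$ for a fixed $\eta>0$. Moreover, the order $\sqrt w$ of the error cannot be improved on any $\sigma$-finite non-atomic space of infinite measure. We do not claim that $30$ is the best constant.

The second question has the following complete answer.

\begin{theorem}\label{char}
Let $\mu$ be a $\sigma$-finite non-atomic Borel measure on a separable metric space $X$, and let $\dim H=\infty$. The following are equivalent.
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item $\sup_{x\in X}\mu(B_r(x))\to0$ as $r\to0$.
\item For every bounded continuous frame $\Psi\colon X\to H$ with bounds $A,B$ and every $\epsilon>0$, there is a uniformly discrete $\Lambda$ such that $\{\Psi(\lambda)\}_{\lambda\in\Lambda}$ is a frame with ratio of bounds at most $(1+\epsilon)B/A$.
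\item For every bounded continuous Parseval frame $\Psi\colon X\to H$, there is a uniformly discrete $\Lambda$ such that $\{\Psi(\lambda)\}_{\lambda\in\Lambda}$ is complete in $H$.
\end{enumerate}
\end{theorem}

In $\R^n$, the number $1/w$ plays the role of the sampling rate, so $\theta=|B_{r/2}|/w$ is the corresponding packing density. Theorem \ref{main} covers $\theta\le2^{-n}$. Let $\Delta_n$ be the optimal density of a packing of $\R^n$ by equal balls. If the constant may depend on $n$ and $\theta$, then $\Delta_n$ is the exact threshold.

\begin{theorem}\label{packing}
Let $0<\theta<\Delta_n$. There is $C=C(n,\theta)$ with the following property. Let $r>0$, put $w=|B_{r/2}|/\theta$, and let $\Psi\colon\R^n\to H$ be a Bessel family with bound $B$ and $\norm{\Psi}^2\le D$ almost everywhere. Then some $r$-separated $\Lambda\subseteq\R^n$ satisfies
\[
\Bignorm{S_\Psi-w\sum_{\lambda\in\Lambda}T_{\Psi(\lambda)}}\le C\sqrt{BDw}.
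\]
For $\theta>\Delta_n$ no such constant exists.
\end{theorem}

We make no assertion about the endpoint $\theta=\Delta_n$.

In \cite{BY26}, doubling serves to split the sample into boundedly many separated pieces, after which binary selectors remove close pairs. We instead round a fractional combination of positive operators directly to an independent set of an arbitrary graph. Rounding theorems without a graph go back to Akemann and Weaver \cite{AW14}; see Kyng, Luh and Song \cite{KLS20} for rank one and \cite{Bo24,Br18,JSS26,Ka26} for higher rank. Signings with side constraints were obtained by Akbas and Sra \cite{AS26}. These results concern a fixed list of summands, whereas in our problem each choice changes which summands remain available. We therefore prove a martingale version of the Kyng--Luh--Song theorem, Theorem \ref{martingale}. It rests on the barrier method of \cite{MSS15} and the operator $1-\frac12\partial^2$ of \cite{KLS20}, with Lemma \ref{onestep} taking the place of interlacing.

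The random process to which we apply it uses a mean-preserving reweighting familiar from Johansson's colouring procedure, see \cite{MR02}. Working in stages, with an extra matrix block that controls the unfinished mass, is a device that also appears in Kathuria's work \cite{Ka26}. The random radii in the proof of Theorem \ref{packing} are borrowed from padded decompositions of doubling spaces \cite{GKL03}.

As an illustration, every unit vector $g\in L^2(\R^n)$ generates a Gabor frame with bounds $900\epsilon^{-2}(1\pm\epsilon)$ over a set with separation at least $\sqrt{n/(\pi e)}\,(\epsilon/30)^{1/n}$. This separation grows with $n$, while the one provided by \cite{BY26} is doubly exponentially small in $n$.

Section \ref{prelim} fixes notation and proves the martingale theorem. Section \ref{mainsec} contains the proofs of Theorems \ref{main}--\ref{packing}, all of which are derived from Theorem \ref{general}. Section \ref{apps} gives applications.

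\section{Preliminaries}\label{prelim}

Positive operators are positive semi-definite, and series of such operators converge strongly. If $\norm{\Psi}^2\le D$ almost everywhere, we may assume that this holds everywhere: set $\Psi=0$ on the exceptional null set, and afterwards discard any sampling points that lie in it.

Let $h$ be a real polynomial on the space of Hermitian matrices of a fixed size, extended to all complex matrices by complexification. We call $h$ \emph{stable} if $h(Z+iW)\ne0$ whenever $Z$ is Hermitian and $W$ is positive definite. The determinant is stable. Let $\partial_A$ be the derivative in the direction $A$, and put
\[
\Dc_A=1-\tfrac12\partial_A^2,\qquad
\Omega(h)=\{Z=Z^*\,|\,h(Z+W)>0\text{ for all }W\ge0\}.
\]
Thus $\Omega(\det)$ is the cone of positive definite matrices.

If $h$ is stable and $A\ge0$, then $\Dc_Ah$ is stable. Indeed, for $U=Z+iW$ as above, all zeros $t_j$ of $t\mapsto h(U+tA)$ lie in the open lower half-plane. Hence $\partial_Ah(U)/h(U)=-\sum_j1/t_j$ is zero or non-real. So $1+c\partial_A$ preserves stability for real $c$, and $\Dc_A$ is a product of two such operators.

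We use the following form of the Helton--Vinnikov theorem \cite{HV07,LPR05}.

\begin{theorem}[{\cite[Corollary 6.7]{BB10}}]\label{HV}
Let $q\in\R[s,t]$ have degree $m$ and no zeros with $\operatorname{Im}s>0$ and $\operatorname{Im}t>0$. Then $q(s,t)=\pm\det(C+sP+tQ)$ for some $m\times m$ Hermitian matrices $C,P,Q$ with $P,Q\ge0$.
\end{theorem}

\begin{lemma}\label{basic}
Let $h$ be stable and $A,A'\ge0$.
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item For $Z\in\Omega(h)$ there are matrices $P,Q\ge0$ such that
\begin{equation}\label{rep}
h(Z+sA+tA')=h(Z)\det(\I+sP+tQ)\qquad\text{for all }s,t.
\end{equation}
In particular, $h(Z+A)\ge h(Z)$ and $\partial_A^2h(Z)\ge0$.
\item The set $\Omega(h)$ is open, and $h$ vanishes on its boundary.
\item If $\Omega(h)\neq\emptyset$, then $\Omega(\Dc_Ah)\subseteq\Omega(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Approximating $Z$ by $Z+i\eta\I$ and using Hurwitz's theorem, we see that Theorem \ref{HV} applies to $q(s,t)=h(Z+sA+tA')$. The matrix $P+Q$ is positive definite, since otherwise $q$ would have degree less than $m$. The matrices $C+t(P+Q)$ are invertible for all $t\ge0$ and positive definite for large $t$. Hence $C$ is positive definite, and conjugation by $C^{-1/2}$ gives \eqref{rep}.

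(b) Let $Z\in\Omega(h)$ and choose $\eta>0$ with $\eta\,\partial_{\I}h(Z)<h(Z)$. For $W\ge0$, apply (a) to the directions $\I$ and $W$. Then $\eta\tr P<1$, so
\[
h(Z-\eta\I+W)=h(Z)\det(\I-\eta P+Q)>0.
\]
Thus $Z-\eta\I\in\Omega(h)$, and $Z$ is an interior point. If $Z$ is in the closure of $\Omega(h)$, then $h(Z+W)\ge h(Z)\ge0$ for all $W\ge0$ by (a). So either $h(Z)=0$ or $Z\in\Omega(h)$.

(c) If $Z\notin\Omega(h)$, the ray $Z+t\I$, $t\ge0$, meets the boundary of $\Omega(h)$. At that point $h=0$ and $\partial_A^2h\ge0$, so $\Dc_Ah\le0$. Hence $Z\notin\Omega(\Dc_Ah)$.
\end{proof}

For $Z\in\Omega(h)$ write $\Phi_h^A(Z)=\partial_Ah(Z)/h(Z)$. The next lemma is a version of the barrier estimate in \cite{KLS20}.

\begin{lemma}\label{barrier}
Let $h$ be stable, $Z\in\Omega(h)$, $A\ge0$ and $\Phi_h^A(Z)\le\varphi<1$. Put $s=\varphi/(1-\varphi)$. Then $Z+sA\in\Omega(\Dc_Ah)$, and
\[
\Phi_{\Dc_Ah}^{A'}(Z+sA)\le\Phi_h^{A'}(Z)\qquad\text{for all }A'\ge0.
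\]
\end{lemma}

\begin{proof}
Fix $A'\ge0$ and use \eqref{rep}, so that $\tr P\le\varphi$. For $t\ge0$ let $G_t=(\I+sP+tQ)^{-1}\le\I$. At the point $Z+sA+tA'$ we have $\Dc_Ah=(1-e(t))h$, where
\[
e(t)=\tfrac12\bigl((\tr G_tP)^2-\tr(G_tPG_tP)\bigr)\le\tfrac12\varphi^2\le\varphi.
\]
Since $A'$ is arbitrary, $Z+sA\in\Omega(\Dc_Ah)$. The matrix $G=G_0$ commutes with $P$, and therefore
\[
-e'(0)=\tr(GP)\tr(QG^2P)-\tr(QG^3P^2)\le\varphi\tr(QGP).
\]
Consequently
\[
\Phi_{\Dc_Ah}^{A'}(Z+sA)=\tr(QG)-\frac{e'(0)}{1-e(0)}\le\tr(QG(\I+sP))=\tr Q=\Phi_h^{A'}(Z).\qedhere
\]
\end{proof}

The following lemma shows that any step $Y$ that leaves $\Omega(h)$ satisfies an inequality which is linear in $Y$. Such an inequality can be averaged.

\begin{lemma}\label{onestep}
Let $h$ be stable, $Z\in\Omega(h)$ and $-A\le Y\le A$. If $Z+Y\notin\Omega(h)$, then
\[
h(Z)+\partial_Yh(Z)\le\tfrac12\partial_A^2h(Z).
\]
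\end{lemma}

\begin{proof}
Apply \eqref{rep} to the positive directions $(A+Y)/2$ and $(A-Y)/2$. With $K=P-Q$ and $L=P+Q$ we get
\[
h(Z+tY)=h(Z)\det(\I+tK),\qquad h(Z+tA)=h(Z)\det(\I+tL).
\]
So we must show that $1+\tr K\le\tr(\wedge^2L)$. By Lemma \ref{basic}(b), $h(Z+tY)=0$ for some $t\in(0,1]$. Hence one of the eigenvalues $\kappa_j$ of $K$, say $\kappa_1$, is at most $-1$. It follows that
\[
1+\tr K\le\sum_{j\ge2}|\kappa_j|\le\sum_{i<j}|\kappa_i\kappa_j|=\norm{{\wedge^2K}}_1,
\]
where $\norm{\cdot}_1$ is the trace norm. Since $-L\le K\le L$, we can write $K=L^{1/2}UL^{1/2}$ with $\norm U\le1$. Then $\wedge^2K=(\wedge^2L)^{1/2}(\wedge^2U)(\wedge^2L)^{1/2}$, which has trace norm at most $\tr(\wedge^2L)$.
\end{proof}

\begin{theorem}\label{martingale}
Let $(M_i,\Fc_i)_{i=0}^m$ be a martingale of Hermitian matrices on a finite probability space, with $M_0=0$. Suppose that there are deterministic matrices $A_i\ge0$ and $\Fc_i$-measurable random variables $\eta_i\ge0$ such that
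\[
-\eta_iA_i\le M_i-M_{i-1}\le\eta_iA_i,\qquad\E[\eta_i^2\,|\,\Fc_{i-1}]\le1.
\]
Let $\sigma,\tau>0$ satisfy $\sum_i\tr(A_i)A_i\le\sigma^2\I$ and $\max_i\tr A_i\le\tau$. Then $M_m\le(2\sigma+\tau)\I$ with positive probability.
\end{theorem}

\begin{proof}
We may assume that every outcome has positive probability. Put $h_m=\det$ and $h_{i-1}=\Dc_{A_i}h_i$. Let $\alpha=\sigma+\tau$ and
\[
Z_m=\alpha\I,\qquad Z_{i-1}=Z_i+\frac{\tr A_i}{\alpha-\tr A_i}A_i.
\]
Downward induction, using Lemma \ref{barrier} with $\varphi=\tr(A_i)/\alpha$, shows that $Z_i\in\Omega(h_i)$ and $\Phi_{h_i}^{A'}(Z_i)\le\tr(A')/\alpha$ for all $A'\ge0$. Let $\lambda=2\sigma+\tau$. Since
\[
Z_0\le\alpha\I+\sigma^{-1}\sum_i\tr(A_i)A_i\le\lambda\I,
\]
we have $\lambda\I-M_0\in\Omega(h_0)$.

Suppose that $Z=\lambda\I-M_{i-1}\in\Omega(h_{i-1})$ on some atom of $\Fc_{i-1}$. We claim that $\lambda\I-M_i\in\Omega(h_i)$ on some atom of $\Fc_i$ inside it. By Lemma \ref{basic}(c), $Z\in\Omega(h_i)$. If the claim were false, Lemma \ref{onestep} would give
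\[
h_i(Z)-\partial_{M_i-M_{i-1}}h_i(Z)\le\tfrac12\eta_i^2\,\partial_{A_i}^2h_i(Z)
\]
throughout the given atom. Take conditional expectations and recall that $\partial_{A_i}^2h_i(Z)\ge0$. We obtain $h_{i-1}(Z)\le0$, a contradiction. By induction, $\lambda\I-M_m\in\Omega(\det)$ on some atom of $\Fc_m$.
\end{proof}

\section{Main Result}\label{mainsec}

We begin with a discrete problem. Consider a graph on a countable set $V$. Let $N[v]$ consist of $v$ and its neighbours. A set $J\subseteq V$ is \emph{independent} if it contains no edge. A weight $p\colon V\to[0,\infty)$ is \emph{admissible} if
\[
\sum_{u\in N[v]}p_u\le1\qquad\text{for all }v\in V,
\]
and \emph{strictly admissible} if all these inequalities are strict. Given positive operators $T_v$, we write $T(p)=\sum_vp_vT_v$ and $T(J)=\sum_{v\in J}T_v$. Below, $B$ and $\delta$ are positive numbers.

The first lemma moves most of the weight onto an independent set and leaves the remainder on vertices that can still be added to it.

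\begin{lemma}\label{stage}
Let $V$ be finite, let $T_v$ be positive matrices with $\tr T_v\le\delta$, and let $p$ be strictly admissible with $T(p)\le B\I$. Then there are an independent set $J\subseteq\supp p$ and a weight $q\le p$, vanishing on $N[u]$ for every $u\in J$, such that
\[
\norm{T(J)+T(q)-T(p)}\le13\sqrt{B\delta},\qquad\norm{T(q)}\le\frac B{20}+\frac{13}2\sqrt{B\delta}.
\]
\end{lemma}

\begin{proof}
Delete the vertices of weight zero. Let $K>3$ be an integer and $t=3/K$. We take $K$ so large that $\bar p=p/(1-t)$ is admissible.

\emph{The process.} Start from $(J,q)=(\emptyset,p)$ and perform $K$ sweeps, each of which visits every vertex once in a fixed order. A visit to $u$ consists of the following operations. Put $b=tq_u$, and then replace $q_u$ by $(1-t)q_u$. Draw $\xi\in\{0,1\}$, equal to $1$ with conditional probability $b$.
\begin{itemize}
\item If $\xi=1$, add $u$ to $J$ and set $q_v=0$ for all $v\in N[u]$.
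\item If $\xi=0$, divide $q_v$ by $1-b$ for all $v\in N[u]$.
\end{itemize}

We claim that $q\le\bar p$ at all times and $q\le p$ at the end of each sweep. In particular $b\le t<1$, so the process is well defined. Suppose that $q\le p$ at the start of a sweep and that $q\le\bar p$ before each of its first $j$ visits. If $u$ is the vertex of one of these visits, the value $b_u$ used there is at most $t\bar p_u$. Hence, for each $v$, the product of $1-b_u$ over these $u\in N[v]$ is at least
\[
1-t\sum_{u\in N[v]}\bar p_u\ge1-t.
\]
So $q_v\le p_v/(1-t)$ after the $j$th visit as well. By the end of the sweep $q_v$ has also been multiplied once by $1-t$, and thus $q_v\le p_v$. This proves the claim.

A coordinate of $q$ that vanishes stays zero, and only vertices of positive weight can enter $J$. Therefore $J$ is always independent, and $q=0$ on $N[u]$ for $u\in J$.

\emph{Two martingales.} Let $m=K\#V$. After $i$ visits, let $k_v(i)$ be the number of visits to $v$ that remain, and define, in terms of the current state,
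\[
F_i=T(J)+T(q),\qquad R_i=\sum_v(1-t)^{k_v(i)}q_vT_v.
\]
Suppose that the $i$th visit is to $u$. For $v\in N[u]$ let $\hat q_v\le\bar p_v$ be the value that $q_v$ takes if $\xi=0$. It is determined before $\xi$ is drawn. The new value of $q_v$ is
\[
(1-\xi)\hat q_v=(1-b)\hat q_v-(\xi-b)\hat q_v.
\]
Here $(1-b)\hat q_v$ equals the old $q_v$ if $v\ne u$, and equals $(1-t)q_u=q_u-b$ if $v=u$. It follows that
\begin{align*}
F_i-F_{i-1}&=(\xi-b)\Bigl(T_u-\sum_{v\in N[u]}\hat q_vT_v\Bigr),\\
R_i-R_{i-1}&=-(\xi-b)\sum_{v\in N[u]}(1-t)^{k_v(i)}\hat q_vT_v.
\end{align*}
Thus $M_i=(F_i-F_0)\oplus(F_0-F_i)\oplus2(R_i-R_0)$ is a martingale.

\emph{Domination.} Put
\[
W_u=\sum_{v\in N[u]}\bar p_vT_v,\qquad C_u=(T_u+W_u)\oplus(T_u+W_u)\oplus2W_u.
\]
Then $\pm(M_i-M_{i-1})\le\eta_iA_i$, where $A_i=(t\bar p_u)^{1/2}C_u$ is deterministic and $\eta_i=(t\bar p_u)^{-1/2}|\xi-b|$. The conditional expectation of $\eta_i^2$ is $b(1-b)/(t\bar p_u)\le1$. Since $\bar p$ is admissible, we have $\tr W_u\le\delta$ and
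\[
\sum_u\bar p_uW_u=\sum_v\Bigl(\sum_{u\in N[v]}\bar p_u\Bigr)\bar p_vT_v\le T(\bar p).
\]
Therefore $\tr C_u\le6\delta$, $\tr A_i\le6\delta\sqrt t$, and
\[
\sum_{i=1}^m\tr(A_i)A_i\le6\delta Kt\sum_u\bar p_uC_u\le\frac{36B\delta}{1-t}\I.
\]
For large $K$, Theorem \ref{martingale} gives an outcome with $M_m\le13\sqrt{B\delta}\,\I$. Since $F_0=T(p)$, the first two blocks yield the first estimate. The third block yields the second, because $R_m=T(q)$ and $R_0=(1-t)^KT(p)\le e^{-3}B\I\le\frac B{20}\I$.
\end{proof}

\begin{lemma}\label{graph}
Let $V$ be countable, let $T_v$ be positive operators on $H$ with $\tr T_v\le\delta$, and let $p$ be admissible with $T(p)\le B\I$. Then some independent set $J$ satisfies
\[
\norm{T(J)-T(p)}\le29\sqrt{B\delta}.
\]
\end{lemma}

\begin{proof}
\emph{The finite case.} Suppose that $V$ and $\dim H$ are finite. We prove the bound $28\sqrt{B\delta}$, with $J\subseteq\supp p$. As there are finitely many sets $J$, we may replace $p$ by $cp$ and let $c\uparrow1$. So assume that $p$ is strictly admissible.

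Let $\rho=(15/28)^2$. We use induction on the least integer $k\ge0$ with $\rho^kB\le28^2\delta$. If $k=0$, then $B\le28\sqrt{B\delta}$ and we take $J=\emptyset$. Otherwise $\sqrt{B\delta}<B/28$, and Lemma \ref{stage} gives $J$ and $q$ with
\[
\norm{T(q)}\le\Bigl(\frac1{20}+\frac{13}{56}\Bigr)B\le\rho B.
\]
By the induction hypothesis there is an independent set $J'\subseteq\supp q$ with $\norm{T(J')-T(q)}\le28\sqrt{\rho B\delta}=15\sqrt{B\delta}$. The disjoint union $J\cup J'$ is independent, and its error is at most $(13+15)\sqrt{B\delta}$.

\emph{The general case.} We pass to a limit, adding one scalar coordinate to prevent mass from escaping to infinity. After adding isolated vertices of weight zero we may take $V=\N$. Let $\{e_k\}$ be an orthonormal basis of $H$, let $P_n$ be the projection onto $\operatorname{span}\{e_k\,|\,k\le n\}$, and put $a_v=\sum_k2^{-k}\ip{T_ve_k}{e_k}$. Then $\sum_vp_va_v\le B$.

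Fix $0<\epsilon<\sqrt B$. Choose positive numbers $\phi_v\to\infty$ with $\sum_vp_v\phi_va_v\le\epsilon^2$. Let $V'=\{v\,|\,\phi_va_v\le\epsilon\}$ and $p'=p\one_{V'}$. The total weight outside $V'$ is at most $\epsilon$, so $\norm{T(p)-T(p')}\le\epsilon\delta$.

Apply the finite case to the matrices $P_nT_vP_n\oplus(\phi_va_v)$, $v\in V'\cap[1,n]$. We get independent sets $J_n\subseteq V'\cap[1,n]$ with error at most $\kappa=28\sqrt{B(\delta+\epsilon)}$. The last coordinate shows that $\sum_{v\in J_n}\phi_va_v\le B+\kappa$. Along a subsequence, $\one_{J_n}$ converges pointwise to the indicator of an independent set $J$.

For a unit vector $f\in P_kH$ we have $\ip{T_vf}{f}\le\tr(P_kT_vP_k)\le2^ka_v$. Hence
\[
\sup_n\sum_{v\in J_n,\ v>\ell}\ip{T_vf}{f}\le\frac{2^k(B+\kappa)}{\inf_{v>\ell}\phi_v}\longrightarrow0\qquad(\ell\to\infty).
\]
We may therefore pass to the limit and obtain
\[
\Bigl|\sum_{v\in J}\ip{T_vf}{f}-\ip{T(p')f}{f}\Bigr|\le\kappa.
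\]
Such vectors $f$ are dense in the unit sphere. So the partial sums of $T(J)$ are uniformly bounded, the series converges strongly, and $\norm{T(J)-T(p)}\le\kappa+\epsilon\delta$. It remains to take $\epsilon$ small.
\end{proof}

We now come to the general form of our result, in which no metric appears.

\begin{theorem}\label{general}
Let $(X,\Sigma,\nu)$ be a $\sigma$-finite measure space. Let $E\in\Sigma\otimes\Sigma$ be symmetric, contain the diagonal, and satisfy
\[
\nu(\{y\,|\,(x,y)\in E\})\le1\qquad\text{for all }x\in X.
\]
Let $T(x)$, $x\in X$, be a weakly measurable family of positive operators on $H$ with $\tr T(x)\le\delta$ and $S:=\int_XT\,d\nu\le B\I$. Then there is a countable set $\Lambda\subseteq X$ such that $(\lambda,\lambda')\notin E$ for all distinct $\lambda,\lambda'\in\Lambda$, and
\[
\Bignorm{S-\sum_{\lambda\in\Lambda}T(\lambda)}\le30\sqrt{B\delta}.
\]
\end{theorem}

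\begin{proof}
Fix $0<\epsilon<1$. The compact operators on $H$ form a separable space, and $x\mapsto\norm{T(x)-L}$ is measurable for each of its elements $L$. So, up to a null set, $X$ can be partitioned into countably many sets $X_j$ of finite positive measure with
\[
\sum_j\nu(X_j)\sup_{x,y\in X_j}\norm{T(x)-T(y)}\le\epsilon.
\]
Choose $n_j\in\N$ with $\sum_j\nu(X_j)^2/n_j\le\epsilon^3$. Let $V=\{(j,i)\,|\,1\le i\le n_j\}$. For $v=(j,i)$ put $p_v=\nu(X_j)/n_j$, and pick $x_v\in X_j$ at random according to the normalized restriction of $\nu$, independently for different $v$. Then $\sum_vp_v^2\le\epsilon^3$, so $p_v\le\epsilon$. For every outcome,
\[
\Bignorm{S-\sum_vp_vT(x_v)}\le\epsilon.
\]

Join distinct $u,v\in V$, and write $u\sim v$, if $(x_u,x_v)\in E$. Let $Z_v=\sum_{u\sim v}p_u$. Conditionally on $x_v$, this is a sum of independent variables with mean at most $1$ and variance at most $\sum_{u}p_u^2\,\PP(u\sim v\,|\,x_v)$. By Chebyshev's inequality and the symmetry of $E$,
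\[
\sum_vp_v\,\PP(Z_v>1+\epsilon)\le\epsilon^{-2}\sum_{u,v}p_vp_u^2\,\PP(u\sim v)=\epsilon^{-2}\sum_up_u^2\,\E Z_u\le\epsilon.
\]
Fix an outcome for which the vertices with $Z_v>1+\epsilon$ have total weight at most $\epsilon$, and delete these vertices. On the remaining graph, $p'=p/(1+2\epsilon)$ is admissible. With $T_v=T(x_v)$ we have $T(p')\le(B+\epsilon)\I$ and
\[
\norm{S-T(p')}\le\epsilon+\epsilon\delta+2\epsilon(B+\epsilon).
\]
Lemma \ref{graph} gives an independent set $J$ with $\norm{T(J)-T(p')}\le29\sqrt{(B+\epsilon)\delta}$. The points $x_v$, $v\in J$, are distinct because $E$ contains the diagonal. For small $\epsilon$ they form the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By separability, $\mu$ is $\sigma$-finite and the open set $E=\{(x,y)\,|\,d(x,y)<r\}$ is product measurable. Apply Theorem \ref{general} with $\nu=\mu/w$, $T(x)=wT_{\Psi(x)}$ and $\delta=Dw$.
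\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Under (a), Theorem \ref{main} applies with arbitrarily small $w$, which gives (b). Clearly (b) implies (c).

Suppose that (a) fails. Then there is $c>0$ such that, for every $r>0$, some ball of radius $r$ has measure greater than $4c$. If $\mu(F)<\infty$, then
\[
\sup_x\mu(F\cap B_r(x))^2\le(\mu\times\mu)(\{(y,z)\in F^2\,|\,d(y,z)<2r\})\longrightarrow0\qquad(r\to0),
\]
since the diagonal is a null set. We can therefore choose, one after another, disjoint Borel sets $F_k$ of measure $2c$ and diameter less than $1/k$. Split $F_k$ into two sets $F_k^\pm$ of measure $c$. Let $\{e_k^\pm\}$ be an orthonormal basis of $H$, and put $\Psi=c^{-1/2}e_k^\pm$ on $F_k^\pm$ and $\Psi=0$ elsewhere. This is a bounded continuous Parseval frame. A complete sample must meet both $F_k^+$ and $F_k^-$ for every $k$, so it is not uniformly discrete. Thus (c) fails.
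\end{proof}

We next justify the sharpness claims. Part (b) below is in the spirit of an example of Weaver \cite{We04}; see \cite{Ba26} for related finite-dimensional lower bounds.

\begin{proposition}\label{sharp}
Let $\dim H=\infty$.
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item There is a space in which all balls of radius $1$ have measure $1$ and which carries, for every $m\in\N$, a continuous Parseval frame with $\norm\Psi^2=1/m$ such that $\sum_{\lambda\in\Lambda}T_{\Psi(\lambda)}\le\I$ for all $1$-separated $\Lambda$. Hence, for $w<1$, the left side of \eqref{mainest} is at least $1-w$, however small $D$ is.
\item Every $\sigma$-finite non-atomic space of infinite measure carries a continuous Parseval frame with $\norm\Psi^2\le2$ such that, for all countable $\Lambda$ and all $w>0$,
\[
\Bignorm{\I-w\sum_{\lambda\in\Lambda}T_{\Psi(\lambda)}}\le\epsilon<1\quad\Longrightarrow\quad\epsilon^2\ge(1-\epsilon)w.
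\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $[0,\infty)$ with Lebesgue measure. Put $d(x,y)=|x-y|$ if $\lfloor x\rfloor=\lfloor y\rfloor$, and $d(x,y)=1$ otherwise. Let $\Psi=m^{-1/2}e_k$ on $[(k-1)m,km)$, where $\{e_k\}$ is an orthonormal basis. A $1$-separated set has at most $m$ points in each of these intervals.

(b) Write $H$ as an orthogonal sum of blocks of dimensions $m+1$, $m\in\N$. Let $e_0,\dots,e_m$ be an orthonormal basis of the $m$th block. For $1\le j\le m$, let $\Psi$ equal $e_j+e_0$ on a set of measure $1/(m+1)$, and $e_j-e_0/m$ on a set of measure $m/(m+1)$. Choose all these sets disjoint and put $\Psi=0$ elsewhere. Computing matrix entries gives $S_\Psi=\I$.

Fix $m>2/w$, and let $a_j$ and $b_j$ be the numbers of points of $\Lambda$ in the two sets with index $j$. The $(j,j)$ entry of $w\sum T_{\Psi(\lambda)}$ shows that $wb_j\le2$. The $(0,0)$ entry then gives $w\sum_ja_j\ge1-\epsilon-2/m$. If $a_j\ge1$, the $(j,0)$ entry is $wa_j-wb_j/m\ge wa_j(1-\frac2{mw})$. Summing the squares of these entries, we get
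\[
\epsilon^2\ge\Bigl(1-\frac2{mw}\Bigr)^2w^2\sum_ja_j\ge\Bigl(1-\frac2{mw}\Bigr)^2w\Bigl(1-\epsilon-\frac2m\Bigr).
\]
Now let $m\to\infty$.
\end{proof}

Condition \eqref{balls} can be relaxed when more is known about the geometry. The next theorem shows that in a doubling space it suffices to find, locally, random separated sets of the right intensity. No operators enter this hypothesis.

\begin{theorem}\label{local}
Let $X$ be a separable metric space with a Borel measure $\mu$. Let $0<r<R$, $N,K\in\N$ and $0<w_0\le(1-r/R)^Nw$. Assume the following.
\begin{enumerate}[(i)]\setlength\itemsep{0.3em}
\item Each ball of radius $6R$ contains at most $N$ points of any $R$-separated set and at most $K$ points of any $r$-separated set.
\item For each $y\in X$ there is a random $r$-separated set $\Gamma_y\subseteq B_{3R}(y)$ with $\E\,\#(\Gamma_y\cap U)=\mu(U)/w_0$ for all Borel $U\subseteq B_{3R}(y)$.
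\end{enumerate}
Then for every Bessel family $\Psi$ with bound $B$ and $\norm\Psi^2\le D$ there is an $r$-separated set $\Lambda$ with
\[
\Bignorm{S_\Psi-w\sum_{\lambda\in\Lambda}T_{\Psi(\lambda)}}\le30N\sqrt{2Kw/w_0}\,\sqrt{BDw}.
\]
\end{theorem}

\begin{proof}
Put $\nu=\mu/w_0$ and $T(x)=wT_{\Psi(x)}$. By (i) and (ii), $\nu(B_{3R}(y))\le K$ for all $y$. Let $Y$ be a maximal $R$-separated set. By (i) and greedy colouring, $Y$ splits into $6R$-separated sets $Y_1,\dots,Y_N$. We construct sets $\Lambda_k$ and Borel functions $f_k$, $0\le k\le N$, such that:
\begin{enumerate}[(A)]\setlength\itemsep{0.3em}
\item $\Lambda_k$ is $r$-separated, and $f_k=0$ on $B_r(\lambda)$ for all $\lambda\in\Lambda_k$;
\item $0\le f_k\le(1-r/R)^{N-k}$, and $f_k=0$ on $B_R(y)$ for all $y\in Y_1\cup\dots\cup Y_k$;
\item the operators $S_k=\sum_{\lambda\in\Lambda_k}T(\lambda)+\int f_kT\,d\nu$ satisfy, for $k\ge1$,
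\[
\norm{S_k-S_{k-1}}\le30\sqrt{2Kw/w_0}\,\sqrt{BDw}.
\]
\end{enumerate}
We start with $\Lambda_0=\emptyset$ and $f_0=w_0/w$, so that $S_0=S_\Psi$. The balls $B_R(y)$, $y\in Y$, cover $X$. Hence $f_N=0$, and $\Lambda=\Lambda_N$ will be the required set.

Suppose that step $k-1$ is complete. The balls $B_{3R}(y)$, $y\in Y_k$, are disjoint. Fix $y\in Y_k$, and let $\rho$ be uniform on $[R,2R]$ and independent of $\Gamma_y$. For $x\in B_{3R}(y)$ put
\[
a(x)=\PP(\rho\le d(x,y)<\rho+r)\le\frac rR,\qquad g(x)=\frac{f_{k-1}(x)}{1-a(x)}\le\Bigl(1-\frac rR\Bigr)^{N-k}.
\]
Form $\Gamma'_y$ by keeping each $x\in\Gamma_y\cap B_\rho(y)$ independently with probability $g(x)$. Let $g_y$ equal $g$ on $B_{3R}(y)\setminus B_{\rho+r}(y)$ and vanish elsewhere. The random positive operator
\[
Q_y=\sum_{x\in\Gamma_y'}T(x)+\int g_yT\,d\nu
\]
satisfies $\tr Q_y\le2KDw$ and $\E Q_y=\int_{B_{3R}(y)}f_{k-1}T\,d\nu$. In particular, $\sum_{y\in Y_k}\E Q_y\le(Bw/w_0)\I$.

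Let $\Theta_y$ be the probability space on which $Q_y$ is defined. Apply Theorem \ref{general} to the disjoint union of the spaces $\Theta_y$, $y\in Y_k$, with $E=\bigcup_y\Theta_y\times\Theta_y$. It selects at most one outcome for each $y$, in such a way that the sum of the selected operators differs from $\sum_y\E Q_y$ by at most the bound in (C). If no outcome is selected for $y$, put $\Gamma'_y=\emptyset$ and $g_y=0$.

Define $\Lambda_k=\Lambda_{k-1}\cup\bigcup_{y\in Y_k}\Gamma'_y$. Let $f_k=g_y$ on $B_{3R}(y)$ for $y\in Y_k$, and $f_k=f_{k-1}$ elsewhere. Then (C) holds. Since $f_k$ vanishes wherever $f_{k-1}$ does, (B) holds as well. For (A), a new point $x\in\Gamma_y'$ has $f_{k-1}(x)>0$, so it is at distance at least $r$ from $\Lambda_{k-1}$. Also $B_r(x)\subseteq B_{\rho+r}(y)\subseteq B_{3R}(y)$. Hence $f_k=0$ on $B_r(x)$, and this ball contains no other new point.
\end{proof}

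\begin{proof}[Proof of Theorem \ref{packing}]
Let $\theta<\Delta_n$. Since $\Delta_n$ is the supremum of the densities of periodic packings, there is a periodic packing of density $\theta_0>\theta$. Scale it so that the balls have radius $r/2$. A uniformly random translate of its set of centres, intersected with $B_{3R}(y)$, satisfies (ii) of Theorem \ref{local} with $w_0=|B_{r/2}|/\theta_0$. Put $N=13^n$, choose an integer $L>1$ with $(1-1/L)^N\ge\theta/\theta_0$, and let $R=Lr$. A comparison of volumes gives (i) with $K=(12L+1)^n$. The resulting constant depends only on $n$ and $\theta$.

For the converse, tile $\R^n$ by cubes of side $\ell$ and let $\Psi=\ell^{-n/2}e_j$ on the $j$th cube, where $\{e_j\}$ is an orthonormal basis. This is a continuous Parseval frame with $D=\ell^{-n}$. An $r$-separated subset of one cube stays $r$-separated when repeated with period $\ell+r$. So it has at most $\Delta_n(\ell+r)^n/|B_{r/2}|$ points, and every $r$-separated $\Lambda$ satisfies
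\begin{equation}\label{cube}
w\sum_{\lambda\in\Lambda}T_{\Psi(\lambda)}\le\frac{w\Delta_n}{|B_{r/2}|}\Bigl(1+\frac r\ell\Bigr)^n\I.
\end{equation}
If $\theta>\Delta_n$, the error stays bounded away from zero as $\ell\to\infty$, whereas $D\to0$.
\end{proof}

\begin{remark}
Place the frame of Proposition \ref{sharp}(b) on one half-space of $\R^n$. On the other, place normalized indicators of disjoint cubes of sides $1,2,3,\dots$ along further basis vectors. This gives a continuous Parseval frame with $D=2$. By Proposition \ref{sharp}(b) and the count leading to \eqref{cube}, an $r$-separated sample with error at most $\epsilon\le1/2$, for any weight $w$, must have $|B_{r/2}|\le4\epsilon^2$. Theorem \ref{main} attains $|B_r|=\epsilon^2/1800$. Thus its separation radius is optimal on $\R^n$ up to the factor $2\cdot7200^{1/n}$.
\end{remark}

\section{Applications}\label{apps}

We revisit the four families of examples treated in \cite{BY26}. Throughout, $0<\epsilon<1$.

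\subsection{Gabor systems and coherent states}
For a unit vector $g\in L^2(\R^n)$, the functions $e^{2\pi ib\cdot x}g(x-a)$, $(a,b)\in\R^{2n}$, form a continuous Parseval frame \cite[Section 3.2]{Gro01}. A ball of radius $r$ in $\R^{2n}$ has volume $\pi^nr^{2n}/n!\le(\pi er^2/n)^n$. Theorem \ref{main} with $w=\epsilon^2/900$ gives the following.

\begin{theorem}
For every unit vector $g\in L^2(\R^n)$ there is a set $\Lambda\subseteq\R^{2n}$ such that:
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item $\{e^{2\pi ib\cdot x}g(x-a)\}_{(a,b)\in\Lambda}$ is a frame with bounds $900\epsilon^{-2}(1\pm\epsilon)$;
\item $\Lambda$ is $r$-separated with $r=\sqrt{n/(\pi e)}\,(\epsilon/30)^{1/n}$.
\end{enumerate}
\end{theorem}

More generally, let $G$ be a second countable locally compact group with left Haar measure $\mu$, and let $\pi$ be a unitary, possibly projective, representation of $G$ on $H$. Call $g\in H$ admissible if $x\mapsto\pi(x)g$ is a continuous Parseval frame. Theorem \ref{general} with $E=\{(x,y)\,|\,x^{-1}y\in U\}$ and $\nu=\mu/\mu(U)$ yields the next statement.

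\begin{theorem}
Let $g$ be admissible and let $U$ be a symmetric open neighbourhood of the identity of finite measure. There is a set $\Lambda\subseteq G$ with $\Lambda^{-1}\Lambda\cap U\subseteq\{e\}$ and
\[
\Bignorm{\I-\mu(U)\sum_{\lambda\in\Lambda}T_{\pi(\lambda)g}}\le30\norm g\sqrt{\mu(U)}.
\]
\end{theorem}

If $G$ is not discrete, the right side can be made arbitrarily small. This includes groups of infinite topological dimension, such as the time-frequency plane of $\mathbb T^{\N}$, on which no compatible metric is doubling at small scales.

\subsection{Wavelet systems}
Let $\psi\in L^2(\R)$ satisfy
\[
0<c_\psi:=\int_0^\infty|\widehat\psi(\xi)|^2\frac{d\xi}\xi=\int_0^\infty|\widehat\psi(-\xi)|^2\frac{d\xi}\xi<\infty.
\]
The functions $\psi_{b,a}(x)=a^{-1/2}\psi((x-b)/a)$ form a continuous tight frame with bound $c_\psi$ over the hyperbolic upper half-plane, with $d\mu=a^{-2}\,db\,da$ \cite[Chapter 2]{Dau92}.

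\begin{theorem}
Let $0<\theta<\pi/\sqrt{12}$. There are $C,r_0>0$, depending only on $\theta$, such that for $0<r<r_0$ and $w=\pi r^2/(4\theta)$ some hyperbolically $r$-separated set $\Lambda$ satisfies
\[
\Bignorm{c_\psi\I-w\sum_{(b,a)\in\Lambda}T_{\psi_{b,a}}}\le C\norm\psi\sqrt{c_\psi w}.
\]
\end{theorem}

\begin{proof}
Fix $\theta<\theta_0<\pi/\sqrt{12}$ and $N=25^2$. Choose an integer $L>1$ with $(1-1/L)^N\ge\theta/\theta_0$, and put $R=Lr$ and $w_0=\pi r^2/(4\theta_0)$. The exponential map at a point $y$ does not decrease distances, and for small $r$ it is $2$-Lipschitz on the ball of radius $6R$. So (i) of Theorem \ref{local} holds with $K=(24L+1)^2$.

Take a uniformly random translate of the hexagonal lattice with minimal distance $r$ in the tangent plane at $y$. Its image under the exponential map is $r$-separated. At distance $t$ from $y$, its intensity with respect to $\mu$ is $\frac{2}{\sqrt3r^2}\cdot\frac t{\sinh t}$. For small $r$ this is at least $1/w_0$ on $B_{3R}(y)$. Independent thinning gives (ii), and Theorem \ref{local} applies.
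\end{proof}

\subsection{Exponential systems}
Let $S\subseteq\R^n$ have finite positive measure. The exponentials form a continuous Parseval frame for $L^2(S)$ with $D=|S|$. Uniformly discrete nearly tight samples were constructed in \cite{Bo24,BY26}. Theorem \ref{general}, with $E=\{(x,y)\,|\,x-y\in U\}$, allows us to forbid an arbitrary set of differences of small measure, even an unbounded one.

\begin{theorem}
Let $U\subseteq\R^n$ be a symmetric Borel set with $0\in U$ and $|U|\,|S|\le\epsilon^2/900$. There is a set $\Lambda\subseteq\R^n$ such that:
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item $\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$ is a frame for $L^2(S)$ with bounds $900|S|\epsilon^{-2}(1\pm\epsilon)$;
\item $(\Lambda-\Lambda)\cap U=\{0\}$.
\end{enumerate}
\end{theorem}

\subsection{Reproducing kernels}
Let $X$ be a separable metric space with a Borel measure $\mu$ that is positive and finite on balls. Let $H\subseteq L^2(X,\mu)$ be a reproducing kernel Hilbert space of Borel functions, with kernel $K$. The kernel functions $K_x$ form a continuous Parseval frame with $\norm{K_x}^2=K(x,x)$. In the last result, $K(x,x)$ need not be bounded.

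\begin{theorem}
Suppose that $r>0$ and $\mu(B_{2r}(x))K(x,x)\le\epsilon^2/900$ for all $x\in X$. Then there is an $r$-separated set $\Lambda$ such that
\[
(1-\epsilon)\norm f^2\le\sum_{\lambda\in\Lambda}\mu(B_{2r}(\lambda))\,|f(\lambda)|^2\le(1+\epsilon)\norm f^2\qquad\text{for all }f\in H.
\]
\end{theorem}

\begin{proof}
Put $w(x)=\mu(B_{2r}(x))$ and $d\nu=w^{-1}d\mu$. If $y\in B_r(x)$, then $B_r(x)\subseteq B_{2r}(y)$, so $w(y)\ge\mu(B_r(x))$. Hence $\nu(B_r(x))\le1$. Apply Theorem \ref{general} with $E=\{(x,y)\,|\,d(x,y)<r\}$, $T(x)=w(x)T_{K_x}$, $B=1$ and $\delta=\epsilon^2/900$.
\end{proof}

\end{document}
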